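# On the Timing Capacity of Queues with Finite Buffers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Timing capacity measures how much information can be sent through a queue by choosing when packets arrive. For an exponential server of rate $\mu$ with an unlimited buffer, Anantharam and Verdú showed that it equals $\mu/e$ nats per unit time, with or without feedback. A finite buffer drops packets, and no smaller upper bound valid for arbitrary inputs has been available, even when there is no waiting room. We show that every finite buffer strictly reduces the capacity, and that the loss is $\mu e^{-\Theta(K)}$ when the system holds at most $K$ packets. Feedback therefore increases the capacity at every finite buffer size. For the bufferless queue, we raise the best known achievable rate from $0.334\mu$ to $0.357\mu$. We then study the slotted queue with service probability $p$, which behaves differently. For each $K$, its capacity equals the unlimited-buffer value when $p$ is close to one and is strictly smaller when $p$ is close to zero. For the bufferless slotted queue, equality holds if and only if $p^p\ge 1-p$, and we give an optimal input in closed form.

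## I. Introduction

In covert signalling, low-power sensing and biological communication, a message is often carried by the times at which identical packets are released. The packets usually pass through a server before they are observed, and random service times distort their spacing. The largest rate at which the message can still be recovered is the *timing capacity* of the queue.

The basic result is due to Anantharam and Verdú [1]: a first-come-first-served exponential server of rate $\mu$ has capacity $\mu/e$. Their proof uses Burke's theorem [2], by which Poisson arrivals produce Poisson departures. That theorem requires an unlimited buffer. Tavan, Yates and Bajwa [3] posed the capacity problem for a server that drops packets while busy, and obtained an achievable rate of $0.334\mu$ and an upper bound of $\mu/e$. This left open whether a suitable code can make up for the dropped packets.

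The question is difficult for two reasons. First, the transmitter does not know which packets are dropped, so arrivals and departures cannot be paired in advance. Second, the transmitter may use arbitrarily dense bursts to imitate packets that a larger buffer would have stored. A converse must cover all such inputs uniformly. As we will see, the imitation can be perfect in slotted time.

We approach the problem by asking how close the departures can be to a Poisson process, or to a Bernoulli process in slotted time. The contributions are the following.

- **(Exponential cost of a finite buffer):** For every $K\ge1$, the capacity lies strictly below $\mu/e$, by an amount $\mu e^{-\Theta(K)}$. The main tool is an inversion identity that recovers arrival statistics from departures despite the drops.
- **(A better input for the bufferless queue):** An on–off input achieves $0.357\mu$. Removing the buffer entirely thus costs less than 3%.
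- **(Exact capacity in slotted time):** For every $K$, we find the exact capacity when the service probability is large enough, and prove a strict loss when it is small enough. For $K=1$, we locate the transition exactly.

Section II discusses earlier work, and Section III sets up the model and a capacity formula. Sections IV and V treat continuous and slotted time. Section VI gives numerical examples, and Section VII states what remains open. The main proofs are in the appendices.

## II. Related work

### A. Timing channels with unlimited buffers

Bedekar and Azizoglu [4] obtained the slotted counterpart of the formula in [1]. Sundaresan and Verdú [5], [6] introduced codes with a fixed observation window and rederived the capacity from point-process likelihoods. Aptel and Tchamkerten [7] and Sahasranand and Tchamkerten [8] showed that feedback increases capacity for certain non-memoryless service laws. Feng *et al.* [9] recently limited the total number of packets per codeword, while keeping the buffer unlimited.

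These capacity results concern queues that lose no packets. The likelihood identity in Proposition 1 below is the one used in [6] and [9].

### B. Timing channels with packet drops

The closest work is that of Tavan *et al.* [3], who computed the rates achieved by Poisson inputs in the bufferless queue. They also noted that attaining $\mu/e$ requires idle times with an atom at zero, which no arrival sequence produces. This observation does not give a gap in capacity, because closely spaced packets make idle times arbitrarily short. In fact, our inputs in Section IV-B approach the required idle-time law. Their codes fix the number of departures, whereas ours fix the observation window. In [10], they gave upper bounds for the slotted bufferless queue and solved its M/M/1 case. Our results allow arbitrary inputs and every buffer size.

### C. Output matching for channels with memory

Finding an optimal input by inverting the channel matrix and checking nonnegativity goes back to Muroga [11]. Permuter *et al.* [12] used this method to show that feedback does not help certain channels whose state is the previous output. Zhang *et al.* [13] developed a perturbative version. Our slotted results apply the same idea to a channel whose state, the queue length, is hidden from the receiver.

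## III. System model and the divergence framework

### A. System model

We consider an initially empty first-come-first-served queue that holds at most $K\ge1$ packets, including the one in service. A packet that finds the system full is dropped. Service times $S_1,S_2,\dots$ are independent and exponential with rate $\mu$. Capacity is proportional to $\mu$, so in the analysis we take $\mu=1$ and write $\rho=1/e$. All logarithms are natural.

An *input* $x$ is a finite sequence of arrival times $0\le a_1\le a_2\le\cdots$ in $[0,T)$. Simultaneous arrivals are allowed, and we set $a_m=\infty$ beyond the last packet. Let $\sigma(i)$ be the index of the $i$th admitted packet and $D_i$ its departure time. With $\sigma(0)=0$ and $D_j=0$ for $j\le0$,
$$\sigma(i)=\min\{m>\sigma(i-1):a_m\ge D_{i-K}\},\qquad D_i=\max\{D_{i-1},a_{\sigma(i)}\}+S_i. \tag{1}$$
Equivalently, a unit-rate Poisson *service clock* causes a departure at each of its points at which the system is nonempty.

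The receiver observes the record $Y$ of departures in $[0,T]$. A code assigns an input to each of $M$ equally likely messages and decodes from $Y$. The capacity $C_K$ is the supremum of the rates $(\log M)/T$ attainable with error probability tending to zero as $T\to\infty$. There is no feedback unless stated otherwise, so a random input $X$ is independent of the service times.

### B. The divergence framework

Let $\Pi_T$ be the law of a rate-$\rho$ Poisson process on $[0,T]$, and let $C_\infty=\rho$. Define
$$\Gamma_K(T)=\inf_X \mathrm{KL}(P_Y\|\Pi_T),$$
where $\mathrm{KL}$ is relative entropy and the infimum is over all random inputs.

**Proposition 1.** *Every random input satisfies $I(X;Y)=C_\infty T-\mathrm{KL}(P_Y\|\Pi_T)$. Moreover,*
$$C_\infty-C_K=\lim_{T\to\infty}\frac{\Gamma_K(T)}{T}=\sup_{T>0}\frac{\Gamma_K(T)}{T}. \tag{2}$$

*Proof.* See Appendix A. ∎

By (2), an obstruction to Poisson departures in a single window gives a loss in capacity. No stationarity assumption on the input is needed.

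## IV. Capacity bounds and analysis

### A. General buffer sizes

**Theorem 1.** *For every $K\ge1$,*
$$\mu\,e^{-33(K+2)}\ \le\ \frac{\mu}{e}-C_K\ \le\ \mu\,e^{-(K+1)}.$$

The main part is the left inequality. It follows from a quantitative failure of Burke's theorem that holds for all inputs. Here $\|\cdot\|_1$ denotes the $L^1$ distance between laws.

**Proposition 2.** *Let $K\ge1$ and $T=3K+1$. Every random input satisfies*
$$\|P_Y-\Pi_T\|_1\ge e^{-16K-28}.$$

*Proof.* Both statements are proved in Appendix B. ∎

For $K\ge2$, the obstruction can be described as follows. In a Poisson process, given the second point, the first is independent of all later points. In the queue, a later first departure causes more drops and so delays departure $K+1$. The transmitter can offset this effect only by sending its first two packets very close together. Doing so often enough is itself visible in the departures.

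**Corollary 1.** *Feedback of the departure times strictly increases the capacity for every finite $K$. Without feedback, the smallest $K$ for which $C_K\ge\mu(e^{-1}-\gamma)$ is $\Theta(\log(1/\gamma))$ as $\gamma\to0$.*

*Proof.* With feedback, the transmitter can send one packet a chosen time $w_i\ge0$ after each departure. Nothing is dropped, and the receiver observes $w_i+S_i$. This additive exponential-noise channel has capacity $\log(1+a)$ per use when the inputs average at most $a$ [1]. For $a=e-1$, it carries one nat per use, and $n$ uses take time at most $(e+o(1))n$ with high probability. The rate $1/e$ is therefore achievable for every $K$. Both claims now follow from Theorem 1. ∎

### B. Model with no waiting room

For $K=1$, we use a source that alternates between silence and very dense bursts. It turns on at rate $\mu/e$ and off at rate $\mu(e-e^{-1})$. A burst that outlasts a service supplies the next packet almost immediately, as a waiting room would.

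**Theorem 2.** *The bufferless queue satisfies $0.357\mu<C_1<\mu/e=0.3678\ldots\mu$.*

*Proof.* See Appendix C. ∎

## V. Discussion on the slotted scenario

### A. Model and general buffer sizes

In slot $t$, the transmitter sends $x_t\in\{0,\dots,K\}$ packets, and those that do not fit are dropped. If the system is then nonempty, one packet departs with probability $p\in(0,1)$. The receiver observes the binary departure sequence. Let $\bar p=1-p$ and $h_b(p)=-p\log p-\bar p\log\bar p$, and define
$$\lambda=\frac1{1+e^{h_b(p)/p}},\qquad C_\infty(p)=-\log(1-\lambda)=\log\bigl(1+p\,\bar p^{\,\bar p/p}\bigr). \tag{3}$$
This is the unlimited-buffer capacity [4]. Write $C_K(p)$ for the capacity with room for $K$ packets. Appendix A shows that Proposition 1 also holds here, with $\Pi_T$ the law of $T$ independent Bernoulli($\lambda$) variables.

**Theorem 3.** *For every $K\ge1$, there are $0<p_K^-\le p_K^+<1$ such that $C_K(p)<C_\infty(p)$ for $p<p_K^-$, and $C_K(p)=C_\infty(p)$ for $p>p_K^+$.*

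*Proof.* See Appendix D. ∎

### B. Special case

For $K=1$, the transition is explicit. Let $b=\lambda/p$, $c=\bar p\,b$, and
$$f_k=\frac{(1-b)b^{k+1}-(1+c)(-c)^{k+1}}{b+c},\qquad k\ge0. \tag{4}$$

**Theorem 4.** *The bufferless slotted queue has $C_1(p)=C_\infty(p)$ if and only if $p^p\ge1-p$. In that case, $(f_k)$ is a probability distribution, and an optimal input is*
$$1^{R_0}\,0\,1^{R_1}\,0\,1^{R_2}\,0\cdots, \tag{5}$$
*where the run lengths are independent, $P(R_0\ge k)=b^k$, and $P(R_i=k)=f_k$ for $i\ge1$.*

*Proof.* See Appendix E. ∎

The function $p\log p-\log(1-p)$ is strictly convex, tends to zero from below as $p\to0$, and tends to infinity as $p\to1$. The condition therefore reads $p\ge p^*$, where $p^*\approx0.3037$ is its unique root in $(0,1)$.

## VI. Numerical examples

The table evaluates (3). It also gives the probability $\pi(010)$ that an input to the bufferless queue must assign to the initial word $010$ in order to produce Bernoulli($\lambda$) departures, as computed in (11). A negative value means that no such input exists.

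| $p$ | $\lambda$ | $C_\infty(p)$ | $\pi(010)$ | $C_1(p)=C_\infty(p)$ |
|---|---|---|---|---|
| 0.2 | 0.0757 | 0.0787 | −0.0278 | no |
| 0.3 | 0.1155 | 0.1227 | −0.0010 | no |
| 0.5 | 0.2000 | 0.2231 | 0.0480 | yes |
| 0.8 | 0.3485 | 0.4285 | 0.1067 | yes |

For $p=1/2$, the capacity is $\log(5/4)$, and the optimal run lengths have law $f_k=(2/5)^{k+1}-2(-1/5)^{k+1}$.

## VII. Concluding remarks and future research

A finite buffer always lowers the timing capacity of the exponential server, and the loss is exponential in the buffer size. In slotted time, the loss vanishes for sufficiently reliable service, and we found the exact threshold for the bufferless queue.

We have not determined the exact value of $C_K$ in continuous time. The decay exponent of the loss is only confined to $[1,33]$, and we did not optimize the constant 33. In slotted time, the capacity below the threshold remains open, as does the existence of a single threshold for $K\ge2$.

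## Appendix A. Proof of Proposition 1

*The information identity.* Let $P_x$ be the output law for a fixed input $x$. Together, $x$ and a feasible departure record $y$ with $|y|$ points determine the busy time $B$ in $[0,T]$. The record has density $e^{-B}$ under $P_x$ and $\rho^{|y|}e^{-\rho T}$ under $\Pi_T$. Hence
$$\frac{dP_x}{d\Pi_T}(y)=1_{\{y\text{ feasible}\}}\,e^{|y|-B+\rho T}. \tag{6}$$
The departure intensity is the busy indicator, so $E_x|Y|=E_xB$. This gives $\mathrm{KL}(P_x\|\Pi_T)=C_\infty T$.

In slotted time, $x$ and the past outputs determine whether a slot is busy. An idle slot contributes $-\log(1-\lambda)$ to the divergence. A busy slot contributes
$$-h_b(p)+p\log\frac{1-\lambda}{\lambda}-\log(1-\lambda),$$
which is the same by (3). In both models, the identity now follows from $I(X;Y)=E\,\mathrm{KL}(P_{Y|X}\|\Pi_T)-\mathrm{KL}(P_Y\|\Pi_T)$.

*Superadditivity.* Split a window into parts of lengths $T$ and $T'$, with outputs $Y_1$ and $Y_2$. Since the reference law is a product,
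$$\mathrm{KL}(P_{Y_1Y_2}\|\Pi_{T+T'})\ge \mathrm{KL}(P_{Y_1}\|\Pi_T)+\mathrm{KL}(P_{Y_2}\|\Pi_{T'}).$$
Regard the packets present at time $T$ as an initial batch for the second part. This batch and the later arrivals are independent of the service clock after $T$, so they form a random input. Thus $\Gamma_K(T+T')\ge\Gamma_K(T)+\Gamma_K(T')$. As $0\le\Gamma_K(T)\le C_\infty T$, the limit in (2) exists and equals the supremum.

*Converse.* By Fano's inequality, a code with error probability $P_e$ satisfies $(1-P_e)\log M\le\log2+C_\infty T-\Gamma_K(T)$.

*Achievability.* Choose $X$ with $I(X;Y)\ge C_\infty T-\Gamma_K(T)-1$. In each block of length $g+T$, send $K$ packets at the start, wait until time $g$, and then send $X$. The first batch fills the system regardless of the past, so the blocks are uses of a memoryless channel.

With probability $\beta_g$, independently of $X$, all $K$ packets leave by time $g$. The receiver sees this event, and $\beta_g\to1$ as $g\to\infty$. The coding theorem for memoryless channels therefore gives $C_K\ge \beta_g I(X;Y)/(g+T)$. Letting $T\to\infty$ and then $g\to\infty$ proves (2). ∎

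## Appendix B. Proofs of Proposition 2 and Theorem 1

Fix a random input, and let $T=3K+1$ and $\varepsilon=\|P_Y-\Pi_T\|_1$. Every bounded function $\varphi$ of the record satisfies
$$|E\varphi-E_\Pi\varphi|\le\varepsilon\|\varphi\|_\infty. \tag{7}$$
Under $E_\Pi$, the $D_i$ are the points of a rate-$\rho$ Poisson process.

### A. An inversion identity

Let $h$ be Lipschitz on $[0,\infty)$ and constant on $[T,\infty]$. Put $Lh=h-h'$, with $h'(\infty)=0$. Then $Lh(D_i)$ is almost surely a function of the record. Integration by parts gives
$$E[Lh(u+S_1)]=h(u),\qquad u\in[0,\infty]. \tag{8}$$

**Lemma 1.** *Let $K\ge2$ and $0\le t_0<\dots<t_{n-1}$. Let $h_1,\dots,h_n$ be such functions. Suppose that $h_i$ vanishes outside $(t_{i-1},t_i)$ for $i<n$, and that $h_n$ vanishes on $[0,t_{n-1}]$. Then, for every input $x$,*
$$E_x\prod_{i=1}^n Lh_i(D_i)=\prod_{i=1}^n h_i(a_i).$$
*In addition,*
$$E_\Pi\prod_{i=1}^n Lh_i(D_i)=(1-\rho)\,E_\Pi\prod_{i=1}^n h_i(D_i).$$

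*Proof.* Let $\mathcal F_i$ be generated by $S_1,\dots,S_i$. By (1) and $K\ge2$, both $\sigma(i)$ and $\sigma(i+1)$ are $\mathcal F_{i-1}$-measurable. Put $H_i(m)=\prod_{j=i}^n h_j(a_{m+j-i})$ and $H_{n+1}=1$. We show by backward induction that
$$E_x\Big[\prod_{j=i}^n Lh_j(D_j)\,\Big|\,\mathcal F_{i-1}\Big]=H_i(\sigma(i))\quad\text{on }\{D_{i-1}\le t_{i-1}\}.$$

For $i<n$, the factor $Lh_i(D_i)$ vanishes when $D_i>t_i$, so the induction hypothesis applies to the later factors. For $i=n$, there are no later factors. In either case, (8) shows that the left side equals
$$h_i\bigl(\max\{D_{i-1},a_{\sigma(i)}\}\bigr)\,H_{i+1}(\sigma(i+1)).$$
Since $D_{i-1}\le t_{i-1}$, the first factor is $h_i(a_{\sigma(i)})$. If it is nonzero, then
$$a_{\sigma(i)+1}\ge a_{\sigma(i)}>D_{i-1}\ge D_{i+1-K},$$
so $\sigma(i+1)=\sigma(i)+1$. This completes the induction. Taking $i=1$ gives the first identity.

Under $\Pi$, the first $n$ points have density $\rho^ne^{-\rho d_n}$ on $d_1<\dots<d_n$. The supports of the $h_i$ are ordered, so the integrals factor. The second identity follows from $\int Lh_i=\int h_i$ for $i<n$ and $\int Lh_n(t)e^{-\rho t}dt=(1-\rho)\int h_n(t)e^{-\rho t}dt$. ∎

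### B. Proposition 2 for $K\ge2$

Set $\delta=e^{-4K-7}$, and define two disjoint sets of inputs:
$$\mathcal A=\{K<a_1\le a_2\le K+4\delta\},$$
$$\mathcal B=\{a_K\le K,\ \ K+\delta<a_{K+1}<K+2\delta,\ \ a_{K+2}>3K\}.$$

*Step 1: an upper bound on $P(\mathcal A)$.* Let $h$ equal one on $[K,K+4\delta]$ and zero outside $(K-\delta,K+5\delta)$. Let $g$ equal zero up to $K+5\delta$ and one from $K+6\delta$ on. Interpolate both linearly. Then $1_{\mathcal A}\le h(a_1)(1-g(a_2))$.

By Lemma 1 with $n=1$ and $n=2$, the right side equals $E_x\varphi_1$, where
$$\varphi_1=Lh(D_1)\bigl(1-Lg(D_2)\bigr),\qquad \|\varphi_1\|_\infty\le4/\delta^2.$$
The same lemma gives $E_\Pi\varphi_1=(1-\rho)E_\Pi[h(D_1)(1-g(D_2))]$. This is at most the probability of two or more Poisson points in an interval of length $7\delta$, which is at most $(7\rho\delta)^2/2\le4\delta^2$. By (7),
$$P(\mathcal A)\le4\delta^2+4\varepsilon/\delta^2. \tag{9}$$

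*Step 2: a lower bound on $P(\mathcal B)$.* For $i\le K$, let $h_i$ be the symmetric tent function of height one on $(i-1,i)$. Let $h_{K+1}$ be the symmetric tent of height one on $(K+\delta,K+2\delta)$. Let $h_{K+2}$ equal zero up to $3K$, rise linearly to one at $3K+1$, and stay at one.

Then $1_{\mathcal B}\ge\prod_i h_i(a_i)=E_x\varphi_2$, where $\varphi_2=\prod_{i=1}^{K+2}Lh_i(D_i)$ and $\|\varphi_2\|_\infty\le3^{K+1}/\delta$. Lemma 1 also gives
$$E_\Pi\varphi_2\ge(1-\rho)(\rho/2)^{K+1}\,\delta\,e^{-\rho(3K+1)}\ge\delta e^{-3K-3}.$$
By (7),
$$P(\mathcal B)\ge\delta e^{-3K-3}-3^{K+1}\varepsilon/\delta. \tag{10}$$

*Step 3: moving the first departure.* Let $J_1=(K,K+\delta]$, $J_2=J_1+2\delta$ and $J_3=J_1+3\delta$. Define
$$\varphi_3=\bigl(1_{\{D_1\in J_1\}}-1_{\{D_1\in J_2\}}\bigr)\,1_{\{D_2\in J_3,\ D_{K+1}\le3K\}}.$$
Under $\Pi$, given all later points, $D_1$ is uniform on $(0,D_2)$. Hence $E_\Pi\varphi_3=0$, and so $E\varphi_3\le\varepsilon$.

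For a fixed input, the first two packets are admitted. The density of $(D_1,D_2)$ at $u<t$ is therefore
$$F(u,t)=1_{\{a_1\le u,\ a_2\le t\}}\exp\bigl(a_1-t+(a_2-u)^+\bigr)\le1.$$
Let $G(u,t)$ be the probability that $D_{K+1}\le3K$ when (1) is continued from $D_1=u$ and $D_2=t$. The times $D_2,\dots,D_K$ do not depend on $u$, while $\sigma(K+1)=\min\{m>K:a_m\ge u\}$ is nondecreasing in $u$. Thus $G$ is nonincreasing in $u$. We have
$$E_x\varphi_3=\int_{J_1}\int_{J_3}\bigl[(FG)(u,t)-(FG)(u+2\delta,t)\bigr]\,dt\,du,$$
and we bound the integrand as follows.

- If $x\in\mathcal A$, it is at least $-1$.
- If $x\notin\mathcal A$, it is nonnegative. Either $a_1\le K$, in which case $F$ is nonincreasing in $u$ on $(K,t)$, or $a_2>K+4\delta$, in which case $F=0$.
- If $x\in\mathcal B$, it is at least $\frac12e^{-K-1}$, as we now check.

For $x\in\mathcal B$, we have $F(u,t)\ge e^{-K-1}$. When $D_1=u$, packet $K+1$ is admitted and $D_{K+1}=t+S_3+\dots+S_{K+1}$. Since $t\le K+1$, Markov's inequality gives $G(u,t)\ge1-\frac{K-1}{2K-1}\ge\frac12$. When $D_1=u+2\delta$, that packet is dropped and the next arrives after $3K$, so $G(u+2\delta,t)=0$.

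Averaging over the input gives
$$\varepsilon/\delta^2\ge\tfrac12e^{-K-1}P(\mathcal B)-P(\mathcal A).$$
Substitute (9) and (10), and use $\frac12e^{-4K-4}\ge10\delta$ and $\frac12(3/e)^{K+1}\le1/\delta$. This yields
$$\varepsilon/\delta^2\ge10\delta^2-\varepsilon/\delta^2-4\delta^2-4\varepsilon/\delta^2.$$
Hence $\varepsilon\ge\delta^4=e^{-16K-28}$.

### C. Proposition 2 for $K=1$

For $0<t_1<\dots<t_n$, let $U(t_1,\dots,t_n)$ be the probability that each of $[0,t_1),[t_1,t_2),\dots,[t_{n-1},t_n)$ contains an arrival. This is the condition for these departure times to be feasible. The density of $(D_1,\dots,D_n)$ therefore lies between $e^{-t_n}U$ and $U$.

For $n=3$, let $I_1,I_2,I_3$ indicate an arrival in each of the three intervals. Checking the cases $I_1=0$ and $I_1=1$ gives
$$I_1I_2I_3+I_1(I_2\vee I_3)+(I_1\vee I_2)-I_1I_2-(I_1\vee I_2)I_3-I_1=(1-I_1)I_2(1-I_3)\ge0.$$
Taking expectations,
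$$U(t_1,t_2,t_3)+U(t_1,t_3)+U(t_2)\ge U(t_1,t_2)+U(t_2,t_3)+U(t_1).$$

Average this over $t_i\in((i-1)\ell,i\ell)$ with $\ell=0.02$. By (7), each averaged departure density is within $\varepsilon/\ell^3$ of its Poisson counterpart. For $n$ points, that counterpart lies in $[\rho^ne^{-3\rho\ell},\rho^n]$. Therefore
$$e^{3\ell}\bigl(\rho^3+\rho^2+\rho+3\varepsilon/\ell^3\bigr)\ge e^{-3\rho\ell}(2\rho^2+\rho)-3\varepsilon/\ell^3.$$
Without the $\varepsilon$ terms, the left side is below $0.588$ and the right side is above $0.624$. It follows that $\varepsilon\ge0.036\,\ell^3/7>e^{-44}$. This completes the proof of Proposition 2. ∎

### D. Proof of Theorem 1

Pinsker's inequality, Proposition 2 and (2) give
$$\rho-C_K\ge\frac{e^{-32K-56}}{2(3K+1)}\ge e^{-33(K+2)}.$$

For the other bound, send rate-$\rho$ Poisson arrivals after an initial batch with the stationary M/M/1/$K$ law. The queue length $Q$ is then a stationary, reversible birth–death process. Its departures, reversed in time, have the law of its admitted arrivals in $(0,T)$. The law $\Pi_T$ is invariant under reversal.

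Given the initial batch and the service clock, admitted arrivals have intensity $\rho1_{\{Q<K\}}$. Their likelihood ratio with respect to $\Pi_T$ is $\exp(\rho\int_0^T1_{\{Q(t)=K\}}dt)$ on feasible paths. By convexity of relative entropy,
$$\mathrm{KL}(P_Y\|\Pi_T)\le\rho T\,P(Q=K)\le\rho^{K+1}T.$$
Equation (2) completes the proof. ∎

## Appendix C. Proof of Theorem 2

The strict upper bound is part of Theorem 1. For the lower bound, write $\alpha=1-\rho$.

### A. An idealized source

Let $Z$ be an on–off Markov process that turns on at rate $\rho$ and off at rate $e-\rho$, and is initially on with probability $\rho$. Suppose for now that an idle server starts a service as soon as $Z$ is on. Let $W_n$ be the idle time before service $n$, and let $G_n=W_n+S_n$ be the $n$th interdeparture time.

Every service starts with $Z$ on. Given $(W_j,S_j)_{j\le n}$, the time $W_{n+1}$ is therefore zero with probability $\rho^2+(1-\rho^2)e^{-eS_n}$, and is otherwise exponential with rate $\rho$. This probability has mean $\rho$, so $P(W_n=0)=\rho$ for all $n$.

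If an idle time is zero with probability $\rho+\alpha\theta$ and is otherwise exponential with rate $\rho$, then the interdeparture time has density
$$\rho e^{-\rho t}\bigl(1+\theta\xi(t)\bigr),\qquad \xi(t)=e^{1-\alpha t}-1.$$
Hence the conditional density of $G_n$ given the earlier interdeparture times has this form, with $\theta_1=0$ and
$$\theta_{n+1}=(1+\rho)E[e^{-eS_n}\mid G_1,\dots,G_n]-\rho\in[-\rho,1].$$
Since $E\theta_n=0$, each $G_n$ is exponential with rate $\rho$.

### B. The divergence per departure

Let $\kappa(\theta)$ be the divergence of the displayed density from $\rho e^{-\rho t}$. Then $\kappa(\theta)=E\psi(\theta\xi)$, where $\xi$ is evaluated at an exponential variable of rate $\rho$ and
$$\psi(v)=(1+v)\log(1+v)-v=v^2\int_0^1\frac{1-s}{1+sv}\,ds.$$
This representation shows that $\kappa(\theta)/\theta^2$ is convex. Writing $(1+sv)^{-1}=1-sv+s^2v^2/(1+sv)$ also gives $\psi(v)\le v^2/2-v^3/6+v^4/3$ for $v\ge-1$.

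From $E(1+\xi)^j=e^{j-1}/(\rho+j\alpha)$, we obtain $E\xi^2<0.666$, $E\xi^3<0.267$ and $E\xi^4<0.875$. These imply $\kappa(-\rho)/\rho^2<0.39$. Also $\kappa(1)=\rho<0.39$. By convexity, $\kappa(\theta)\le0.39\,\theta^2$ on $[-\rho,1]$.

Given $G_n$ and $1_{\{W_n=0\}}$, the time $S_n$ is independent of the earlier interdeparture times. Jensen's inequality therefore gives
$$E\theta_{n+1}^2\le(1+\rho)^2\Big[\frac{\rho}{1+2e}+\alpha m_2-\frac1{(1+e)^2}\Big],$$
where $m_2$ is the second moment of $E[e^{-eS}\mid W+S]$ for independent exponential $W$ and $S$ of rates $\rho$ and $1$. With $\beta=e+\alpha$ and $u_j=\rho+j\alpha$,
$$m_2=\frac{\rho\alpha}{\beta^2}\int_0^\infty e^{-\rho t}\frac{(1-e^{-\beta t})^2}{1-e^{-\alpha t}}\,dt=2\rho\alpha\sum_{j\ge0}\frac1{u_j(u_j+\beta)(u_j+2\beta)}.$$
The first four terms of the sum total less than $0.1569$. The summand is convex in $u_j$, so with $u=\rho+3.5\alpha$ the remaining terms total at most
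$$\frac1\alpha\int_u^\infty\frac{dv}{v(v+\beta)(v+2\beta)}=\frac1{2\alpha\beta^2}\log\frac{(u+\beta)^2}{u(u+2\beta)}<0.0271.$$
It follows that $m_2<0.0856$, $E\theta_n^2<0.073$, and $E\kappa(\theta_n)<0.0285$.

### C. Finite windows and finite inputs

Let $N=\min\{n:D_n>T\}$ and $n_0=\lceil\rho T\rceil$. The record is a function of $(G_1,\dots,G_N)$. The chain rule for this stopped sequence gives
$$\mathrm{KL}(P_Y\|\Pi_T)\le E\sum_{n\le N}\kappa(\theta_n)\le0.0285\,n_0+0.39\,E(N-n_0)^+.$$
The $G_n$ are identically distributed and 1-dependent, so $N/T\to\rho$. The convergence also holds in $L^1$, because $N-1$ is at most the number of clock points in $[0,T]$. The divergence is thus at most $0.0285\rho T+o(T)$.

Finally, replace the idealized source by one packet at each time $j/m<T$ at which $Z$ is on. A clock point is a departure exactly when a packet has arrived since the previous clock point, or since time zero for the first point. For fixed $T$, the record therefore almost surely agrees with the idealized one for all large $m$. The output laws converge in $L^1$. By (6), their densities relative to $\Pi_T$ are bounded by $e^{|y|+\rho T}$, so the divergences converge by dominated convergence. Equation (2) now gives $C_1\ge\rho(1-0.0285)>0.357$. ∎

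## Appendix D. Proof of Theorem 3

There are finitely many inputs on a given number of slots, so the infimum defining $\Gamma_K$ is attained. By (2), $C_K(p)=C_\infty(p)$ if and only if, on every finite window, some random input produces independent Bernoulli($\lambda$) outputs.

### A. Small service probabilities

Suppose that equality holds along a sequence $p\to0$. Put $\Delta=-\log(1-p)$ and $n=\lceil(3K+1)/\Delta\rceil$. Take an input with Bernoulli($\lambda$) outputs on $n$ slots. Feed it to the continuous-time queue, sending the packets of slot $t$ at time $(t-1)\Delta$.

Couple the two queues by declaring a slotted service successful when the clock has a point in that slot. Place each slotted departure at the first such point. The resulting record equals the continuous-time record unless some slot contains two or more clock points, which has probability at most $n\Delta^2/2$.

The record built from the slotted queue has independent slots. Each contains a point with probability $\lambda$, at a position with density proportional to $e^{-u}$ on $(0,\Delta)$. Its $L^1$ distance from the rate-$\rho$ Poisson law is therefore $O(n(|\lambda-\rho\Delta|+\Delta^2))$. By (3), $\lambda/\Delta\to\rho$. Both errors tend to zero, which contradicts Proposition 2.

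### B. Large service probabilities

Use blocks of $n=K^2+1$ slots. The *level* $q\in\{0,\dots,K\}$ of a block is the queue length just after the arrivals of its first slot. A *control* is a triple
$$(w,z',j)\in\{0,1\}^n\times\{0,1\}\times\{0,\dots,K\},$$
which the transmitter applies as follows.

1. If $w_2\cdots w_n$ has at least $K$ zeros, send this word in slots $2,\dots,n$.
2. Otherwise, the word contains $K$ consecutive ones. Send it with the first such string replaced by $(K,0,\dots,0)$.
3. Send $j$ packets in the first slot of the next block, and remember the bit $z'$.

When $p=1$, the queue is empty at the end of the block for every level $q$. If moreover $q=w_1$, the output is $w$.

For $\eta\in(0,1/2)$, let $m(q|z)=(1-\eta)1_{\{q=z\}}+\eta/(K+1)$. Define a stochastic matrix $M_p$ from controls to triples $(y,z',q')$ by drawing the level from $m(\cdot|w_1)$ and applying the control. Here $y$ is the output of the block and $q'$ is the next level. This matrix is square and continuous in $p$. At $p=1$, we have $q'=j$, so
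$$M_1=\bigl((1-\eta)I+\eta V\bigr)\otimes I$$
for a stochastic matrix $V$ that does not depend on $\eta$. Fix $\eta$ so small that the first factor is invertible and the preimage of the uniform law under it is strictly positive.

Define a law $m(z)$ on $\{0,1\}$ by
$$p\Big[(1-\eta)\,m(1)+\frac{\eta K}{K+1}\Big]=\lambda,$$
and put $m(z,q)=m(z)m(q|z)$. Since $\lambda\to1/2$ as $p\to1$, the value $m(1)$ tends to a limit in $(0,1)$. By continuity, the row vector
$$\omega=(\Pi_n\otimes m)M_p^{-1}$$
exists and is strictly positive for all $p$ close to one. It sums to one because $M_p$ is stochastic. Computing $P(y_1=1)$ from $\omega M_p=\Pi_n\otimes m$ shows that $\omega(w_1=1)$ satisfies the equation defining $m(1)$. Hence $\omega(w_1=z)=m(z)$.

The transmitter starts by drawing $(z,q)$ from $m$ and sending $q$ packets. In each block, it draws a control from $\omega(\cdot\mid w_1=z)$ and then replaces $z$ by $z'$. This uses no feedback. If $(z,q)$ has law $m$ and is independent of the earlier outputs, then $(y,z',q')$ has law $\Pi_n\otimes m$ and is also independent of them. By induction, all outputs are independent Bernoulli($\lambda$) variables. ∎

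## Appendix E. Proof of Theorem 4

Write $\pi(v)$ for the probability that the input begins with the binary word $v$. By (3), $(1-\lambda)/\lambda=p^{-1}\bar p^{-\bar p/p}>1/p$. Hence $0<c<b<1$, and $b-c=\lambda$.

### A. Necessity

If $C_1(p)=C_\infty(p)$, then, as in Appendix D, some input produces three independent Bernoulli($\lambda$) outputs. The output words $1^k$ give $\pi(1^k)=b^k$ for $k\le3$. The output words $01$, $101$ and $011$ give
$$\begin{aligned}
p\,\pi(01)+p\bar p\,\pi(1)&=\lambda(1-\lambda),\\
p^2\pi(101)+p^2\bar p\,\pi(11)&=\lambda^2(1-\lambda),\\
p^2\pi(011)+p^2\bar p\,[\pi(101)+\pi(111)]&=\lambda^2(1-\lambda).
\end{aligned}$$
Solving in order, we find $\pi(01)=pb(1-b)$, $\pi(101)=pb^2(1-b)$ and $\pi(011)=b^2(1-b)(1-p\bar p)$. Thus
$$\pi(010)=b(1-b)\bigl[p-b(1-p\bar p)\bigr]. \tag{11}$$
This is nonnegative exactly when $(1-\lambda)/\lambda\ge\bar p/p^2$. By (3), that is equivalent to $p\ge\bar p^{1/p}$, or $p^p\ge1-p$.

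### B. Sufficiency

Assume $p^p\ge1-p$, and put $r_k=(b^{k+1}-(-c)^{k+1})/(b+c)$. Then
$$r_0=1,\qquad r_k\to0,\qquad r_{k+1}+cr_k=b^{k+1},\qquad f_k=r_k-r_{k+1}.$$
In particular, $\sum_kf_k=1$, $f_0=1-\lambda$, and $f_1=b[p-b(1-p\bar p)]\ge0$. For even $k$, (4) gives $f_k>0$. For odd $k$, the inequality $f_k\ge0$ is equivalent to $1-b\ge(1+c)\bar p^{\,k+1}$, which follows from the case $k=1$. So $(f_k)$ is a probability distribution with tails $r_k$.

For the input (5) and every finite word $v$,
$$\pi(1v)=b\,\pi(v),\qquad \pi(01^k)=(1-b)r_k,\qquad \pi(01^k0v)=f_k\,\pi(0v).$$
These imply
$$\pi(00v)=(1-\lambda)\pi(0v),\qquad \pi(01v)+c\,\pi(0v)=b(1-b)\pi(v). \tag{12}$$
For $v=1^k$, the second identity is the recursion for $r_k$. For $v=1^k0v'$, it follows from $f_{k+1}+cf_k=(1-b)b^{k+1}$.

A packet left in service after slot 1 has the same effect as replacing the next input symbol by 1. After this replacement, the remaining *effective input* feeds an empty queue. We compute its joint law with the first output.

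- Output 1 and an effective input beginning with $v$ have probability $p\,\pi(1v)=\lambda\pi(v)$.
- Output 0 and an effective input beginning with $0v$ have probability $\pi(00v)=(1-\lambda)\pi(0v)$.
- Output 0 and an effective input beginning with $1v$ have, by (12), probability
$$\pi(01v)+\bar p\,[\pi(10v)+\pi(11v)]=b(1-b+c)\pi(v)=(1-\lambda)\pi(1v).$$

The first output is therefore Bernoulli($\lambda$), and the effective input is independent of it and again has law $\pi$. By induction, all outputs are independent Bernoulli($\lambda$) variables. Proposition 1 then gives $C_1(p)=C_\infty(p)$. ∎
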